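# A self-dual threshold recovers the strong-disorder clusters from ground-state correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

In simulations of the critical random transverse-field Ising chain, the zeroth persistent homology of the ground-state correlations reproduces most clusters of the strong-disorder renormalization group. We prove a stronger statement for power-law disorder of strength $\delta$ and chains of any length $L$. A single level of the hierarchy, the correlation threshold $1/\sqrt2$, recovers the clusters with a relative pair error of exact order $\delta^{-2}$, uniformly in $L$. Every other fixed threshold has an error of order at least $\delta^{-1}$. The whole partition is recovered without error, with probability tending to one, if and only if $L/\delta^2\to0$. The mean dendrogram purity of the hierarchy stays bounded away from zero as $L$ grows, and it tends to one at strong disorder uniformly in $L$. For every hierarchy restricted to the lattice it decays as $L^{-(3-\sqrt5)/4}$. The threshold originates in a correlation inequality, valid for arbitrary couplings, and its Kramers–Wannier dual.

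## I. Introduction

The strong-disorder renormalization group (SDRG) describes the ground state of a random Ising chain as a collection of spin clusters [1,2]. Its decimations are governed by the extrema of a random walk [3,4], whose statistics are known rigorously [5,6]. Related decimation schemes have been justified for the spectrum of Sinai's walk [7] and for the classical random-field chain [8]. In quantum chains their accuracy has been tested numerically against free-fermion solutions [9,10]. Identifying the clusters of one sample is a demanding test. A long chain contains many decimations between nearly equal couplings, and each of them can misplace an entire cluster.

Clusters can also be read from the state itself. The zeroth persistent homology $H_0$ of a correlation matrix is described by its single-linkage hierarchy [11], which Hémery *et al.* cut at one level to study localized eigenstates [12]. Belchí and Statuto compared the full hierarchy with the SDRG clusters of individual chains [13]. For power-law disorder and $L=256$ they found dendrogram purities of $0.80$, $0.96$ and $0.98$ at $\delta=0.25$, $1$ and $2$, against about $0.62$ for the nearest-neighbour hierarchy. Loss of numerical precision excluded their data at $\delta=3$. For box disorder they also found that single thresholds perform worse than the full tree. Two questions remain. Does the agreement survive in arbitrarily long chains, where one false link could join two very large clusters? And can the clusters be selected from the tree without knowing them beforehand?

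Here we answer both questions for independent power-law couplings. We bound the correlation across a segment from below in terms of its two surface magnetizations, for which Peschel gave a closed formula [14]. Duality turns this into a bound on a disorder operator. Order and disorder operators anticommute, a fact that Levin [15] and Yi and Wang [16] used to constrain phases. In our setting it prevents correlations above $1/\sqrt2$ from leaving a segment whose disorder operator exceeds $1/\sqrt2$.

We find that the cut at this self-dual value tolerates an isolated near-tie between couplings. Errors require two simultaneous near-ties, or a single exceptionally close one. Their contributions are summable over length scales, which makes the error bound independent of $L$. The exponent $\beta=(3-\sqrt5)/2$ that enters our estimates is Fisher's [1], established for Brownian potentials by Cheliotis [6]. The new results concern the comparison of the clusters with the exact ground state.

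Section II introduces the model and its potential, and Sec. III treats arbitrary couplings. Sections IV and V contain the results for cuts and for complete hierarchies, and Sec. VI discusses their scope. Two random-walk lemmas are proved in the appendices.

## II. Model and methods

### A. Model

We consider the open chain

$$\hat H=\sum_{i=1}^{L-1}J_i\sigma^z_i\sigma^z_{i+1}-\sum_{i=1}^{L}\Gamma_i\sigma^x_i,\qquad J_i=u_i^\delta,\quad \Gamma_i=v_i^\delta, \tag{1}$$

with $u_i,v_i$ independent and uniform on $(0,1]$. This is the critical power-law ensemble of Ref. [13] without the shift that fixes the sample means. That work reports purities within $0.02$ of each other for the two versions.

We assume $\delta\ge1/4$ throughout. The symbols $K$ and $\kappa$ denote large and small positive constants. They may change between occurrences and do not depend on $L$ or $\delta$.

A sublattice rotation makes the chain ferromagnetic and turns the staggered correlator into $C_{ij}=\langle\sigma^z_i\sigma^z_j\rangle$. We work in this frame. The ground state is unique and has $\prod_i\sigma_i^x=1$. By the Griffiths inequalities [17], applied to the Trotter representation, $C_{ij}$ is nonnegative, nondecreasing in each $J_l$ and nonincreasing in each $\Gamma_l$.

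The SDRG repeatedly eliminates the largest term. A bond $J$ joins two clusters and gives them the field $\Gamma\Gamma'/J$. A field $\Gamma$ removes a cluster and leaves the bond $JJ'/\Gamma$. We run the flow to its end and write $i\sim j$ when $i$ and $j$ are removed together.

### B. Correlation hierarchy and measures of agreement

The *cut at $c$* is the partition into connected components of the graph with edges $C_{ij}>c$. These components are subtrees of the $H_0$ merge tree of $D=1-C$. A pair of sites is *misclassified* if it lies together in exactly one of two partitions, the cut and the SDRG partition. Let $\mathcal E_c$ be the number of misclassified ordered pairs. Its natural normalization is the number of ordered pairs within clusters $A$,

$$\mathcal N=\sum_A|A|(|A|-1).$$

For a tree on the sites, let $T_{ij}$ be the smallest subtree containing $i$ and $j$. The dendrogram purity [18] used in Ref. [13] is

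$$\Pi=\frac1{\mathcal N}\sum_A\ \sum_{i\ne j\in A}\frac{|A\cap T_{ij}|}{|T_{ij}|}. \tag{2}$$

Averages of $\Pi$ are conditioned on $\mathcal N>0$. A hierarchy is *lattice-restricted* if all its subtrees are intervals. It may depend on the disorder in any way.

### C. Potential and SDRG clusters

Define a potential on the vertices $0,\dots,2L+1$ by

$$V_{2i}-V_{2i-1}=-\delta^{-1}\ln\Gamma_i,\qquad V_{2i}-V_{2i+1}=-\delta^{-1}\ln J_i, \tag{3}$$

where $V_0=+\infty$ and $V_{2L+1}=-\infty$ represent $J_0=J_L=0$. Even vertices are peaks and odd vertices are valleys. Site $i$ is the upward step $[2i-1,2i]$, and bond $i$ is the downward step $[2i,2i+1]$. The finite steps have independent exponential heights of mean one, so exact ties have probability zero.

A *slope* is an interval of vertices with its highest point at one end and its lowest at the other. It is an *ascent* if it rises from left to right and a *descent* otherwise. The end steps of an ascent are sites, and those of a descent are bonds.

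At every stage of the SDRG the chain is a succession of slopes [4]. An active cluster with field $e^{-\delta h}$ lies in an ascent of height $h$ and contains both of its end sites. Effective bonds are descents. A decimation fuses the slope of smallest height $h_2$ with its two neighbours into a slope of height $h_1-h_2+h_3$, so the decimated heights increase. We call the ascent of a cluster at its removal its *span*.

**Lemma 1.** *(a) We have $i\sim j$ if and only if no descent contains exactly one of $i$ and $j$. (b) The relation $\sim$ is generated by the pairs of end sites of ascents.*

*Proof.* Suppose that a descent $[x,y]$ contains the first site of an ascent $[a,b]$ but not the last. Then $x<a<y<b$, which gives both $V_a<V_y$ and $V_y<V_a$. The mirror case is equally impossible. Thus no descent separates the end sites of an ascent.

Each bond decimation joins two clusters that contain the end sites of the new ascent. Every cluster is therefore connected by such pairs, and no descent splits it. Conversely, if $i$ is removed while $j$ is active, the descent created by that decimation contains $i$ and not $j$. Both claims follow. ∎

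For probabilistic estimates we continue the finite part of $V$ to a two-sided infinite walk with independent steps. A descent of this walk, cut off at $0$ and $2L+1$, is a descent of the chain. We write $\operatorname{osc}_BV=\max_BV-\min_BV$ and

$$\beta=\frac{3-\sqrt5}{2}\approx0.382 .$$

**Lemma 2.**

*(a) Condition the infinite walk on its values in an interval $B$. The probability that no descent contains $B$ in its interior while extending at most $N$ vertices beyond it on each side is at most $K(1+\operatorname{osc}_BV)^\beta N^{-\beta/2}$.*

*(b) For any interval $U$ of sites and $q=2,4$, we have $\mathbb E\sum_A|A\cap U|^q\le K|U|^{q(1-\beta/2)}$.*

*(c) For $L\ge2$, with probability at least $\kappa$ some cluster has at least $\max\{2,\kappa L^{1-\beta/2}\}$ sites.*

*(d) For $\epsilon>0$, we have $\mathbb P(0<\mathcal N<\epsilon L^{2-\beta})\le Ke^{-\kappa/\sqrt\epsilon}$.*

The proof is in Appendix A. In particular, $\kappa L^{2-\beta}\le\mathbb E\mathcal N\le KL^{2-\beta}$.

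## III. Single chains with arbitrary couplings

The results of this section are deterministic. They apply to any positive couplings, after a choice of energy unit that makes them smaller than one.

For an interval with a peak $p$ at one end and a valley $q$ at the other, put

$$Z_+=\sum_{\text{peaks }k}e^{-\delta(V_p-V_k)},\qquad Z_-=\sum_{\text{valleys }k}e^{-\delta(V_k-V_q)}. \tag{4}$$

The sums run over the interval and include its ends. At an infinite end the corresponding sum is one. We call the interval *sharp* if $Z_+Z_-<2$. A sharp interval is necessarily a slope.

**Proposition 1.** *Let $c_*=1/\sqrt2$.*

*(a) The end sites $i,j$ of a sharp ascent satisfy $C_{ij}>c_*$.*

*(b) If a sharp descent contains $i$ and not $j$, then $C_{ij}<c_*$. The sites of a sharp descent therefore form a union of components of the cut at $c_*$.*

*Proof.* For the segment of sites $i,\dots,j$ define angles in $[0,\pi/2)$ by

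$$\tan^2\theta_-=\sum_{l=i+1}^{j}e^{-2\delta(V_{2l-1}-V_{2i-1})},\qquad \tan^2\theta_+=\sum_{l=i}^{j-1}e^{-2\delta(V_{2j}-V_{2l})}.$$

Their cosines are the surface magnetizations of the segment [14]. We claim that

$$C_{ij}\ge\cos(\theta_-+\theta_+). \tag{5}$$

By the Griffiths inequalities we may detach the segment. Relabel its sites $1,\dots,m$. With the Majorana operators $a_l=\sigma^z_l\prod_{k<l}\sigma^x_k$ and $b_l=\sigma^y_l\prod_{k<l}\sigma^x_k$, its Hamiltonian is $-\mathrm i\,a^{\mathsf T}Qb$, where $Q_{ll}=\Gamma_l$ and $Q_{l+1,l}=-J_l$. The ground state has $\langle\mathrm i a_kb_l\rangle=W_{kl}$, where $W$ is the orthogonal polar factor of $Q$ [19]. Since $\mathrm i a_1b_m=\sigma^z_1\sigma^z_m\prod_l\sigma^x_l$, we obtain $C_{1m}=W_{1m}$.

The matrix $M=(Q^{-1})^{\mathsf T}$ has the same orthogonal factor, so $P=W^{\mathsf T}M=M^{\mathsf T}W$ is positive definite. The entries of $M$ are

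$$M_{kl}=\phi_k\psi_l\,\mathbf 1_{k\le l},\qquad \phi_k=e^{-\delta V_{2k-1}},\quad\psi_l=e^{\delta V_{2l}}.$$

Take the unit vectors $x=W^{\mathsf T}\mathbf e_1$ and $y=\mathbf e_m$, for which $x\cdot y=C_{1m}$. The first row and last column of $M$ give $Px=\phi_1\psi$ and $Py=\psi_mW^{\mathsf T}\phi$. Hence $\angle(Px,y)=\theta_+$ and $\angle(Py,x)=\theta_-$.

Suppose that $\angle(x,y)>\theta_-+\theta_+$. The triangle inequality then gives $\angle(x,Px)>\theta_-$ and $\angle(y,Py)>\theta_+$, so that

$$(x\cdot Px)(y\cdot Py)<|Px|\,|Py|\cos\theta_-\cos\theta_+=(x\cdot Py)^2 .$$

This contradicts the Cauchy–Schwarz inequality for $P$ and proves Eq. (5).

For a sharp ascent, $(1+\tan\theta_-)(1+\tan\theta_+)\le Z_-Z_+<2$. The addition formula for the tangent gives $\theta_-+\theta_+<\pi/4$, which proves (a).

For (b), use the dual spins $\mu_l=\prod_{k\le l}\sigma^x_k$, with $l=0,\dots,L$. They form an Ising chain with couplings $\Gamma_l$ and fields $J_l$, whose potential is $-V$. Its end fields $J_0$ and $J_L$ vanish. The sector $\mu_0\mu_L=1$ has strictly the lowest energy, so the dual correlations are limits of those with small positive end fields. Equation (5) therefore holds for them too. For a sharp descent it gives $\langle O\rangle>c_*$, where $O$ is the product of $\sigma^x$ over the sites of the descent.

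The operators $O$ and $\sigma^z_i\sigma^z_j$ anticommute and square to one. Every real combination of them with a unit coefficient vector also squares to one. Consequently

$$\langle O\rangle^2+C_{ij}^2\le1, \tag{6}$$

which proves (b). ∎

This already certifies individual samples. If all slopes produced by the SDRG are sharp, the proof of Lemma 1 shows that the cut at $c_*$ equals the SDRG partition. Long chains contain slopes that are not sharp, and we turn to their effect next.

## IV. Random chain at the self-dual threshold

**Theorem 1.** *Let $L\ge3$ and $\delta\ge1/4$.*

*(a) The cut at $c_*$ misclassifies any given pair $i\ne j$ with probability at most $K\delta^{-2}|i-j|^{-\beta}$. Consequently*

$$\mathbb E\,\mathcal E_{c_*}\le K\delta^{-2}\,\mathbb E\mathcal N. \tag{7}$$

*(b) Every $c\in(0,1)$ has $\mathbb E\,\mathcal E_c\ge\kappa\delta^{-2}\,\mathbb E\mathcal N$. If $c\ne c_*$, then $\mathbb E\,\mathcal E_c\ge\kappa_c\,\delta^{-1}\,\mathbb E\mathcal N$, where $\kappa_c>0$ depends only on $c$.*

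*(c) The probability of exact recovery satisfies*

$$1-KL/\delta^2\le\mathbb P(\mathcal E_{c_*}=0)\le e^{-\kappa L/\delta^2}. \tag{8}$$

### A. Towers of slopes and their defects

The *tower* of a step $f$ is the increasing sequence of slopes obtained from $f$ by pushing the right and left ends in turn, each as far out as possible with the interval remaining a slope. It terminates at a slope $I(f)$ in which neither end can be pushed.

The union of two slopes of the same kind that share a step is a slope. Any slope of the same kind as $f$ with an end step in $I(f)$ therefore lies in $I(f)$. If $f$ and $f'$ are the end steps of a slope, it follows that $f'$ and its whole tower lie in $I(f)$. By symmetry $I(f)=I(f')$. Lemma 1(b) then gives $I(i)=I(j)$ whenever $i\sim j$.

A slope that is not sharp can usually be made sharp by moving its ends inward. The following definitions describe when this fails. Fix a finite step $f$ and a deterministic interval $\Lambda\subset[1,2L]$ containing it, and put $\tau=1/(100\delta)$.

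* Let $o$ be the peak of $f$. The two *half-walks* $X^\pm_t=V_{o\pm t}-V_o$ run from $o$ to the ends of $\Lambda$. A peak is *tight* in $\Lambda$ if it is the highest point of its half-walk up to some time at which $X_t\le0$ or the half-walk ends. Tight valleys are defined in the same way from $-V$ and the valley of $f$.
* An end of a slope containing $f$ is *free* if it can be left in place, or moved inward to a vertex of the same parity, so that the interval still contains $f$ and the sum (4) at that end is at most $1+\tau$. Infinite ends are free and are left in place.
* A slope is *weak* if $(Z_++\tau)(Z_-+\tau)\ge2$.

The vertices of $f$ are tight. So is any finite end of a slope containing $f$ that cannot be pushed within $\Lambda$. Indeed, beyond that end the walk passes the level of the other end, or leaves $\Lambda$, before it passes the level of that end again. A tight vertex remains tight in any smaller interval containing it and $f$.

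Let $B_n(f)$ consist of the $2n$ vertices nearest to the midpoint of $f$. We use the scales $n=n_0,2n_0,4n_0,\dots$, where $n_0$ is a power of two fixed in Appendix B. The *scale* of a slope is the smallest such $n$ for which $B_n(f)$ contains its finite vertices.

We say that $f$ has a *defect of scale $n$ in $\Lambda$* if there are slopes $I\subseteq I'$ containing $f$, with finite vertices in $\Lambda$, such that

1. $I'$ has scale $n$ and has an end that is not free;
2. $I$ is weak;
3. all finite ends of $I$ and $I'$ are tight in $\Lambda\cap B_n(f)$.

This event, denoted $F_n$, depends only on the steps in $B_n(f)$.

**Lemma 3.** *For $\alpha=0$ and $\alpha=\beta$, uniformly in $f$ and $\Lambda$,*

$$\mathbb E\big[(1+\operatorname{osc}_{B_n}V)^\alpha;\,F_n\big]\le K\delta^{-2}\,n^{\alpha/2-2/5}. \tag{9}$$

The proof is in Appendix B. Condition 1 supplies the decay in $n$, and condition 2 supplies the factor $\delta^{-2}$.

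**Lemma 4.** *Let $f$ lie to the left of $f'$, with $I(f)=I(f')$. If neither step has a defect in $[1,2L]$, they are joined by a sequence of sharp slopes in which consecutive members share an end step.*

*Proof.* For each end occurring in the tower of $f$, take the largest slope of the tower with that end. If the end is free in this slope, represent it by the vertex to which it can be moved. Otherwise represent it by itself. The left vertex of $f$ necessarily represents itself.

Each slope $I$ of the tower gives an interval between two representatives, whose sums are at most $Z_\pm(I)+\tau$. Suppose that this interval is not sharp. Then $I$ is weak. One of the two ends is also not free in its largest slope, because $(1+\tau)^2<2$. All finite ends in the tower are tight, so $f$ has a defect, of scale at least that of $I$. Without defects, sharp slopes thus join $f$ to the end steps at all its representatives.

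Apply the same construction to $f'$. Finally, take the interval from the representative of the left end of $I(f)$ for $f$ to the representative of its right end for $f'$. If this interval is not sharp, the same reasoning gives a defect of $f$ or of $f'$.

For an infinite boundary bond, $I(f)=[0,2L+1]$. Its infinite end is free and represents itself, so no condition is needed for that bond. ∎

### B. Misclassified pairs

*Proof of Theorem 1(a).* Fix $i<j$ and put $r=j-i$. The windows $B_r(i)$ and $B_r(j)$ are disjoint. Let $F_n(i)$ be the event that site $i$ has a defect of scale $n$ in $[1,2L]$ or in $[1,2j-1]$. Let $S_n(i)$ be the event that no descent of the infinite walk lies in $B_r(i)$ and contains $B_n(i)$ in its interior. Define the same events for $j$, with $[2i,2L]$ in place of $[1,2j-1]$.

We claim that if the pair is misclassified, then one site satisfies $F_n\cap S_n$ for some $n$, and the other satisfies either $S_1$ or $F_{n'}\cap S_{n'}$ for some $n'$.

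Suppose first that $i\sim j$ but the cut separates them. By Lemma 1(a), both sites satisfy $S_1$ and hence every $S_n$. By Lemma 4 and Proposition 1(a), one of them has a defect.

Suppose next that $i\not\sim j$ but the cut joins them. If no descent contains $i$ without $j$, then $S_1(i)$ holds. Otherwise the union of all such descents is a descent $I$, of some scale $n$. Its maximality implies $S_n(i)$ and makes its finite ends tight in $[1,2j-1]$. Move its free ends inward. By Proposition 1(b) the resulting interval cannot be sharp. Hence $I$ is weak and has an end that is not free, so $F_n(i)$ holds. The same alternative applies to $j$, and by Lemma 1(a) a separating descent exists for at least one of the two sites. This proves the claim.

Lemmas 2(a) and 3 give

$$\mathbb P(S_1)\le Kr^{-\beta/2},\qquad \mathbb P(F_n\cap S_n)\le K\delta^{-2}n^{\beta/2-2/5}\,r^{-\beta/2}\quad(n\le r/2). \tag{10}$$

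These events for $i$ are independent of those for $j$, and the second bound is summable over the scales. Defects of larger scale have total probability

$$\sum_{n>r/2}\mathbb P(F_n)\le K\delta^{-2}r^{-2/5}. \tag{11}$$

Since $2/5>\beta$, the pair is misclassified with probability at most $K\delta^{-2}r^{-\beta}$. Summing over pairs and using $\mathbb E\mathcal N\ge\kappa L^{2-\beta}$ gives Eq. (7). ∎

*Proof of the lower bound in Theorem 1(c).* By Lemma 3, with probability at least $1-KL\delta^{-2}$ no step has a defect in $[1,2L]$. On this event Lemma 4 and Proposition 1(a) show that every cluster is connected in the cut.

If $i\not\sim j$, some descent contains exactly one of them. By Lemma 4 its end bonds are joined by a sequence of sharp descents. Their sets of sites add up, modulo two, to that of the original descent. One of them therefore contains exactly one of $i$ and $j$, and Proposition 1(b) separates the pair. ∎

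### C. Optimality of the rate and of the threshold

*Proof of Theorem 1(b) and of the upper bound in (c).* Consider three consecutive sites $s-1,s,s+1$ and a large constant $R$. Require that the steps of $s\pm1$ are higher than $3R$, that the step of $s$ has height in $[1,2]$, and that the two bonds between them are lower than $R$. The block is then an ascent, so $s-1\sim s+1$.

Setting all other fields to zero, or detaching the pair $s-1,s$, gives by the Griffiths inequalities

$$C_{sl}\le m_s:=\frac{J_{s-1}+J_s}{\sqrt{(J_{s-1}+J_s)^2+\Gamma_s^2}}\quad(l\ne s),\qquad C_{s-1,s}\ge\frac{J_{s-1}}{\sqrt{J_{s-1}^2+(\Gamma_{s-1}+\Gamma_s)^2}}. \tag{12}$$

We use three patterns. In the last two, bond $s$ has height in $(R/2,R)$, and $\epsilon$ and $1/R$ are small depending only on $c$.

(i) Both $J_{s-1}$ and $J_s$ lie in $(0.99\,\Gamma_s,\Gamma_s)$. This pattern has probability at least $\kappa\delta^{-2}$. Site $s$ and its two bonds form a descent, so $s$ is a cluster by itself. In the detached three-spin chain, $C_{s-1,s}$ tends to $m_s>0.89$ as $\Gamma_{s\pm1}/\Gamma_s\to0$, uniformly over these couplings. For large $R$, every cut with $c\le0.85$ therefore wrongly joins $s$ to $s-1$.

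(ii) For $c<c_*$, take $J_{s-1}\in((1-\epsilon)\Gamma_s,\Gamma_s)$. The probability is at least $\kappa_c/\delta$. Again $s$ is a cluster by itself, while Eq. (12) gives $C_{s-1,s}>c$.

(iii) For $c>c_*$, take $J_{s-1}\in(\Gamma_s,(1+\epsilon)\Gamma_s)$. The probability is at least $\kappa_c/\delta$, with one constant for all $c\ge0.85$. Now $s-1$ and $s$ are the end sites of an ascent, while $m_s<c$ isolates $s$ in the cut.

In each case, for every $j\sim s-1$ other than $s-1$ and $s$, one of the pairs $(s-1,j)$ and $(s,j)$ is misclassified.

To count these $j$, contract the block to a single site whose step has the height of site $s-1$ minus $3R$. Conditionally on the pattern, this gives a chain of our ensemble with $L-2$ sites. A descent separating $s-1$ from a site outside the block contains all or none of the block's sites. It remains a descent after the contraction, which replaces an ascent by a lower one. By Lemma 1(a), and counting $j=s+1$, there are at least as many $j$ as sites in the cluster of the contracted site.

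Let $\pi$ be the probability of the pattern. Summing over $s$ counts each ordered pair at most twice, so

$$2\,\mathbb E\,\mathcal E_c\ge\pi\,\mathbb E\sum_A|A|^2\ge\kappa\pi L^{2-\beta},$$

where the sum refers to a chain of $L-2$ sites. This proves (b). Pattern (i) occurs independently on $\lfloor L/3\rfloor$ disjoint triples, which gives the upper bound in Eq. (8). ∎

## V. $H_0$ hierarchy and lattice-restricted hierarchies

**Theorem 2.** *Let $L\ge3$ and $\delta\ge1/4$. The $H_0$ hierarchy of the exact ground state satisfies*

$$\mathbb E\,\Pi\ge\max\big\{\kappa,\ 1-K\delta^{-2}\ln^3(2+\delta)\big\}. \tag{13}$$

*Every lattice-restricted hierarchy satisfies*

$$\kappa L^{-\beta/2}\le\mathbb E\,\Pi\le KL^{-\beta/2}. \tag{14}$$

*Proof of Eq. (13).* Write $\mathcal E=\mathcal E_{c_*}$. Suppose that the component of $i$ in the cut contains $a_i$ other sites of its cluster and $b_i$ foreign sites. Put $\mathcal G=\sum_ia_i$, so that $\mathcal E=\mathcal N-\mathcal G+\sum_ib_i$.

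List the $a_i$ sites in the order in which they join $i$ in the tree. If $j$ is the $m$th, then $T_{ij}$ lies in the component and contains at least $m$ sites of the cluster. Thus

$$\mathcal N\,\Pi\ge\sum_i\sum_{m=1}^{a_i}\frac{m}{m+b_i}. \tag{15}$$

For $b>0$ we have $\sum_{m\le a}b/(m+b)\le b\ln(1+a/b)\le b\ln(1+\delta^2)+a\delta^{-2}$. Equation (15) therefore gives

$$1-\Pi\le\delta^{-2}+\big[1+\ln(1+\delta^2)\big]\,\mathcal E/\mathcal N .$$

Use this with Eq. (7) when $\mathcal N\ge\epsilon L^{2-\beta}$, and use Lemma 2(d) otherwise. Taking $\epsilon$ to be a small multiple of $\ln^{-2}(2+\delta)$ proves the second bound in Eq. (13).

For the first bound we may take $L$ large, since $\Pi\ge2/L$. Equation (15) and the Cauchy–Schwarz inequality give

$$\Pi\ge\frac1{\mathcal N}\sum_{i:\,a_i>0}\frac{a_i^2}{2(a_i+b_i)}\ge\frac{\mathcal G^2}{2\mathcal N(\mathcal N+\mathcal E)}. \tag{16}$$

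Fix a large scale $n_1$. Discard the pairs $i\sim j$ with $|i-j|\le2n_1$, and those in which either site has a defect in $[1,2L]$ of scale above $n_1$. Restricting the sums behind Eqs. (10) and (11) to $n>n_1$ bounds their expected number by $Kn_1L+Kn_1^{\beta-2/5}L^{2-\beta}$.

For a remaining pair, the first slope of the tower of $i$ that leaves $B_{n_1}(i)$ still has one end in that window, and likewise for $j$. From these slopes onward, all intervals in the proof of Lemma 4 are sharp. They join a site within $n_1/2$ of $i$ to a site within $n_1/2$ of $j$. This new pair is counted by $\mathcal G$, and it arises from at most $(n_1+1)^2$ original pairs.

Choose $n_1$ and then $L$ large. By Lemma 2(c) and Markov's inequality, with probability at least $\kappa$ we have both $\mathcal G\ge\kappa L^{2-\beta}$ and $\mathcal N+\mathcal E\le KL^{2-\beta}$. Equation (16) completes the proof. ∎

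*Proof of Eq. (14).* Let $d(i,j,k,l)$ be the number of sites in the smallest interval containing the four sites. If all subtrees are intervals, Jensen's inequality gives

$$\Pi^2\le\frac{\mathcal Q}{\mathcal N},\qquad\mathcal Q=\sum_A\sum_{i,j,k,l\in A}d(i,j,k,l)^{-2}.$$

For dyadic $d$, the quadruples of extent between $d/2$ and $d$ are covered by $KL/d$ intervals of at most $2d$ sites. Lemma 2(b) and $2\beta<1$ yield

$$\mathbb E\mathcal Q\le K\sum_dL\,d^{1-2\beta}\le KL^{2-2\beta}.$$

Lemma 2(d) gives $\mathbb E[\mathcal N^{-1};\mathcal N>0]\le KL^{\beta-2}$. The upper bound follows from the Cauchy–Schwarz inequality.

In any tree, ordering the sites as before gives $\sum_{j\in A\setminus\{i\}}|A\cap T_{ij}|\ge|A|^2/2$ when $|A|\ge2$. Hence $\Pi\ge\max_A|A|^3/(2L\mathcal N)$. Lemma 2(c) and Markov's inequality for $\mathcal N$ give the lower bound. ∎

The last argument applies to every tree. Up to a constant factor, the best lattice-restricted hierarchy is thus no purer than the worst possible hierarchy.

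## VI. Discussion and outlook

The contrast observed in Ref. [13] between the full and nearest-neighbour hierarchies grows without bound. For every $\delta\ge1/4$, the ratio of their mean purities is of order $L^{(3-\sqrt5)/4}$. The approach to perfect recovery at strong disorder is uniform in $L$, so it holds for either order of the limits $L\to\infty$ and $\delta\to\infty$.

At strong disorder no selection across levels of the tree is needed. The clusters form at widely different energies, yet they are recovered together at the filtration value $D=1-1/\sqrt2$. This rule uses only the correlation matrix and has no adjustable parameter. It is the only fixed threshold that attains the rate $\delta^{-2}$.

We have not optimized the constants, and those produced by the proof are too large to predict the numerical purities at $\delta\le2$. The rates in Theorem 1 and Eq. (14) have matching bounds, but we do not claim that the rate in Eq. (13) is optimal. Proposition 1 covers any couplings, whereas the probabilistic estimates use independent exponential steps. Box disorder, the fixed-mean constraint and longitudinal fields are not covered by Theorems 1 and 2. Extending the two appendices to general random walks would be the natural next step.

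## Appendix A: Exploration of the potential

The peak heights of a half-walk form a symmetric random walk with Laplace increments. We use the invariance principle and three standard estimates. For $t,w\ge1$ and $a\ge0$,

* $\mathbb P(\max_{s\le t}X_s\le a)\le K(1+a)/\sqrt t$;
* the density of $X_t$ is at most $K/\sqrt t$;
* the mean exit time from a strip of width $w$ is at most $Kw^2$.

Interpolate the walk linearly. Its direction $\pm1$ reverses at rate one per unit of height travelled, so the height plus half the direction is a martingale. Suppose that the walk starts at distance $g\le z-1$ from a barrier and moves toward it. Optional stopping gives

$$\mathbb P(\text{it reaches distance }z-1\text{ before crossing the barrier})=g/z. \tag{A1}$$

If it starts by moving away, the probability is $(g+1)/z$.

*Proof of Lemma 2(a).* Explore outward from $B$, and call the lowest and highest explored levels the floor and the ceiling. In odd runs, advance to the right until the walk is about to cross the floor. In even runs, advance to the left until it is about to cross the ceiling. Define the width as one plus the distance from floor to ceiling, and let $w_m$ be its value after $m$ runs. Thus $w_0=1+\operatorname{osc}_BV$.

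Stop at the first $m\ge2$ with $w_m=w_{m-1}$. Completing the two unfinished steps then produces a descent with $B$ in its interior.

Let $\mathcal F_m$ contain the information from the first $m$ runs. For $m\ge2$, the next run starts at distance $w_m-w_{m-1}$ from its barrier and moves toward it. By Eq. (A1),

$$\mathbb P(w_{m+1}>z\mid\mathcal F_m)=\frac{w_m-w_{m-1}}{z},\qquad z\ge w_m. \tag{A2}$$

For $m=0,1$ this probability is at most $w_m/z$, so $\mathbb Ew_2^\beta\le Kw_0^\beta$. Since $(1-\beta)(2-\beta)=1$,

$$\int_w^\infty(z-w)\,z^{\beta-3}\,dz=w^{\beta-1}. \tag{A3}$$

It follows that $\Phi_m=(w_m-w_{m-1})w_m^{\beta-1}$ is a martingale for $m\ge2$. It vanishes once the exploration stops.

Let $\nu$ be the first $m$ with $w_m>\rho$, and suppose that $w_2\le\rho$. Before $\nu$ the martingale is bounded by $\rho^\beta$. A run that increases the width takes it above $\rho$ with probability at least $1/\rho$, so almost surely the exploration stops or reaches $\nu$.

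Given $\mathcal F_{m-1}$ and $\nu=m$, the variable $w_m$ has tail $\rho/z$. By Eq. (A3), the conditional mean of $\Phi_\nu$ lies between $\rho^\beta$ and $\rho^\beta/(1-\beta)$. Optional stopping gives

$$(1-\beta)\,\Phi_2\,\rho^{-\beta}\le\mathbb P(\nu<\infty\mid\mathcal F_2)\le\Phi_2\,\rho^{-\beta}. \tag{A4}$$

The width therefore ever exceeds $\rho$ with probability at most $\rho^{-\beta}\mathbb Ew_2^\beta\le K(w_0/\rho)^\beta$.

While the width lies between $w$ and $2w$, both sides remain in a fixed strip of width at most $4w$. Conditionally on reaching this range, the mean number of steps spent in it is at most $Kw^2$. Let $N_\rho$ be the number of steps begun before the exploration stops or exceeds width $\rho$. Summing over dyadic $w$ gives

$$\mathbb EN_\rho\le Kw_0^\beta\rho^{2-\beta}. \tag{A5}$$

Take $\rho=\sqrt N$. By Markov's inequality, the exploration fails to stop within $N$ steps with probability at most $Kw_0^\beta N^{-\beta/2}$. ∎

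*Proof of Lemma 2(b).* Take distinct sites $i_1,\dots,i_q$ with $2\le q\le4$, and let $d_a$ be the distance from $i_a$ to the nearest other one. The windows $B_{d_a}(i_a)$ are disjoint. If the sites share a cluster, no window contains a descent around its central site. By (a), this has probability at most

$$K\prod_ad_a^{-\beta/2}\le K\sum_{a<b}|i_a-i_b|^{-q\beta/2}.$$

Since $q\beta/2<1$, the sum over sites in $U$ is at most $K|U|^{q(1-\beta/2)}$. Tuples with repeated sites contribute lower powers. ∎

*Proof of Lemma 2(c).* The event $J_1>\max(\Gamma_1,\Gamma_2)$ has probability $1/3$ and implies $1\sim2$. We may therefore assume that $L$ is large.

Start the exploration from a site in the middle third, and take $\rho=\epsilon\sqrt L$ with $\epsilon$ a small constant. By Eqs. (A4) and (A5), the width exceeds $\rho$ within $L/4$ steps with probability at least

$$\kappa\rho^{-\beta}-K\rho^{2-\beta}/L\ge\kappa L^{-\beta/2}.$$

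Inside the chain, the runs reproduce the tower of the site. On this event the tower contains an ascent higher than $\rho-1$. Its end sites belong to the cluster by Lemma 1(b), so the span of the cluster is also higher than $\rho-1$. Clusters with such spans thus contain on average at least $\kappa L^{1-\beta/2}$ sites in total.

Let $Y$ be the number of these clusters. Stopping the SDRG at height $\rho-1$ shows that $Y$ is at most the maximal number of disjoint intervals over which $V$ rises by more than $\rho-1$. Select such intervals greedily from the left. By the invariance principle, after each selection there is probability at least $\kappa$ that none follows within $2L$ steps. Hence $\mathbb EY^2\le K$.

The Cauchy–Schwarz inequality now gives $\mathbb E\max_A|A|^2\ge\kappa L^{2-\beta}$, while (b) gives $\mathbb E\max_A|A|^4\le KL^{4-2\beta}$. The Paley–Zygmund inequality proves the claim. ∎

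*Proof of Lemma 2(d).* Take $m\le L/2$ disjoint blocks of $\lfloor L/m\rfloor$ sites. By Lemma 1(b), each cluster of a detached block lies in a cluster of the chain. Independence and (c) give

$$\mathbb P\big(\mathcal N<\kappa m^{-2}L^{2-\beta}\big)\le e^{-\kappa m}.$$

Let $m$ be the integer part of a small multiple of $\epsilon^{-1/2}$. The claim is trivial if $m=0$. We may assume $m\le L/2$, because the event in (d) is empty unless $\epsilon L^2>1$. ∎

## Appendix B: Probability of a defect

We prove Lemma 3. Put

$$\lambda=(\ln n)^2,\qquad\ell=n^{1/20},\qquad\gamma=\tfrac12\ln\ell .$$

Choose $n_0$ so large that, for all $n\ge n_0$ and $\delta\ge1/4$,

$$4\le\lambda\le\ell/4-2,\qquad\gamma\ge6,\qquad\lambda^3e^{-\delta(\gamma-2)}+2ne^{-\delta\lambda}\le\tau. \tag{B1}$$

It suffices to check the last inequality at $\delta=1/4$, because $\delta e^{-\delta x}$ decreases on $\delta\ge1/4$ when $x\ge4$.

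All half-walks below are restricted to $\Lambda\cap B_n(f)$. We give the definitions and arguments for peaks. Each is understood to include its counterpart for valleys, obtained by replacing $V$ with $-V$.

### 1. Rare walks

For each half-walk let

$$\mathcal H^\pm=\Big\{\max_{s\le t}X^\pm_s:\ X_t^\pm\le2\ \text{ or }\ t\text{ is the final time}\Big\}.$$

Call the walk *regular* if $\operatorname{osc}_{B_n}V\le\lambda\sqrt n$ and each half-walk has the following properties.

* (R1) Its set $\mathcal H^\pm$ has at most $\lambda$ elements.
* (R2) For every $v$, at most $\lambda^3$ peaks of height at least $v-2\lambda$ occur before it first exceeds $v+2\lambda$.
* (R3) Every interval of length $\ell/2$ between zero and its maximum contains the height of a peak that exceeds all earlier heights by at least $\gamma$.

Regularity fails with a probability that decays faster than any power of $n$. For the oscillation this follows from Bernstein's inequality. It then suffices to consider heights up to $n$ and to take union bounds over integer levels, with a slack of one.

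The record heights form a Poisson process of rate one, because overshoots are exponential. By Eq. (A1), a record $v>2$ is followed by a fall to level $2$ before the next record with probability $1/(v-1)$, independently for different records. Thus $|\mathcal H^\pm|$ is at most two plus a Poisson variable of mean $O(\ln n)$, which gives (R1).

From any peak in the band of (R2), the walk exceeds the band within $\lambda^2$ further peaks with probability at least $\kappa$. So (R2) fails at a given level with probability at most $Ke^{-\kappa\lambda}$.

For (R3), divide the interval into cells of length $\gamma+1$. Independently for each cell, the first $\gamma$ units contain no record and the last unit contains one with probability $(1-e^{-1})\ell^{-1/2}$. The failure probability is at most $\exp(-\kappa\sqrt\ell/\gamma)$.

Call the walk *twinned* if there are $h^\pm\in\mathcal H^\pm$ with $|h^+-h^-|\le2\ell$, and one half-walk has at least $n/2$ steps and stays below $\min(h^+,h^-)+2\ell$ during the first $n/2$ of them. We claim that

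$$\mathbb P(\text{regular and twinned})\le K\lambda\ell/\sqrt n. \tag{B2}$$

Suppose that the long half-walk is $X^+$. Condition on the independent half-walk $X^-$, and fix one of the at most $\lambda$ values $h\in\mathcal H^-$. Let $t_0$ be the first time at which $X^+\ge h-2\ell$. There are three cases, and each has probability at most $K\ell/\sqrt n$.

* If $t_0\le n/4$, the walk gains at most $4\ell$ during the next $n/4$ steps.
* If $t_0>n/4$ and $h^+$ comes from the final time, the maximum after time $n/4$ lies within $2\ell$ of $h$. The density bound for $X_{n/4}$ applies.
* Otherwise $t_0>n/4$, and the walk then falls to level $2$ before exceeding $h+2\ell$. The first event forces $h>2\ell$ and has probability at most $Kh/\sqrt n$. The second has conditional probability at most $K\ell/h$ by Eq. (A1).

This proves Eq. (B2). Call a walk *rare* if it is twinned or not regular. At $n=n_0$ we call every walk rare.

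Let $\mathcal S$ be the set of peaks for which there is $h\in\mathcal H^+\cup\mathcal H^-$ such that the peak has height at least $h-2\lambda$ and its half-walk has not yet exceeded $h+2\lambda$. Include the corresponding valleys. Always $|\mathcal S|\le2n$, and regular walks have $|\mathcal S|\le8\lambda^4$. Therefore

$$\mathbb E\big[(3+\operatorname{osc}_{B_n}V)^\alpha\,|\mathcal S|^4;\ \text{rare}\big]\le K\lambda^{18}\,\ell\,n^{\alpha/2-1/2}. \tag{B3}$$

### 2. Walks near a defect

Suppose that $V$ has a defect of scale $n$ with slopes $I\subseteq I'$. Let $V'$ be any zigzag walk with $\max_k|V'_k-V_k|\le1$, so that height differences change by at most two. The *gap* of an interior vertex of $I$ is its height difference, in $V$, from the end of the same parity.

*Claim 1. The finite ends of $I$ and all its vertices with gap at most $\lambda$ belong to $\mathcal S(V')$.*

Let the top end have height $h$ relative to $o$. Since it is tight, the set $\mathcal H$ of $V'$ on its side has an element $h'$ with $|h'-h|\le2$. In $V'$, the peaks in question have height at least $h'-\lambda-4$, and the half-walks stay at or below $h'+4$ inside $I$. This proves the claim.

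*Claim 2. The walk $V'$ is rare.*

Assume that $n>n_0$ and that $V'$ is regular. By symmetry, let the end of $I'$ that is not free be its top end $p$, of height $h$. Let $\bar h\le h$ be the maximum, within $I'$, of the half-walk heading toward the bottom end. That part of the half-walk finishes at a nonpositive height or at the end of $\Lambda$. Since $p$ is also tight, $h$ and $\bar h$ are each within two of an element of the corresponding set $\mathcal H$ of $V'$.

The slope $I'$ leaves $B_{n/2}$, so one half-walk runs inside it for at least $n/2$ steps. If $h-\bar h\le\ell$, the walk $V'$ is therefore twinned.

If $h-\bar h>\ell$, apply (R3) to $[h-3\ell/4,h-\ell/4]$ on the side of $p$. It gives a record $p'$ of $V'$, which must precede $p$. In $V$, the peak $p'$ exceeds all earlier peaks on its side by at least $\gamma-2$. By (R2), at most $\lambda^3$ of them lie within $\lambda$ of its height. It also exceeds the peaks of $I'$ on the other side by at least $\ell/4-2\ge\lambda$. By Eq. (B1), moving $p$ to $p'$ gives $Z_+\le1+\tau$. Then $p$ is free, a contradiction. This proves the claim.

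### 3. Near-ties in a weak slope

List the gaps of $I$ that are at most $\lambda$ in increasing order as $s_1/\delta,s_2/\delta,\dots$. By Eq. (B1), the larger gaps contribute at most $\tau$ to each sum (4). Weakness implies

$$2\le(1+2\tau)^2\prod_m(1+e^{-s_m}).$$

The list is nonempty because $\tau\le1/25$. Put $s_2=\infty$ if it has only one entry. Concavity gives $\ln[2/(1+e^{-s})]\ge\frac13\min(s,1)$, and hence

$$\min(s_1,1)\le12\tau+6ne^{-s_2}.$$

Since $24\tau<1$, at least one of the following holds:

$$s_1\le24\tau,\qquad\text{or}\qquad s_1\le s_2\ \text{ and }\ \min(s_1,1)\le12ne^{-s_2}. \tag{B4}$$

In the first case, one gap lies in an interval of length at most $\delta^{-2}$. In the second, two gaps lie in a fixed planar region of area at most $K\lambda\delta^{-2}$.

### 4. Averaging over the nearly tied vertices

We finish by averaging over one or two coordinates, in the manner of the Wegner and Minami estimates for random operators [20].

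Consider the second case of Eq. (B4). Fix the two interior vertices $k_1\ne k_2$ and the ends $p_1,p_2$ from which their gaps are measured. Let $E$ be the event that a defect occurs in this case with these vertices.

For $a\in[0,1]^2$, let $V^a$ be the walk in which $k_1$ and $k_2$ are displaced by $a_1$ and $a_2$, upward for a peak and downward for a valley. This lengthens the adjacent steps and multiplies their joint density by $e^{-2(a_1+a_2)}\ge e^{-4}$. Changing variables and averaging over $a$ gives

$$\mathbb E\big[(1+\operatorname{osc}_{B_n}V)^\alpha;E\big]\le e^4\,\mathbb E\Big[(3+\operatorname{osc}_{B_n}V)^\alpha\int_{[0,1]^2}\mathbf 1_E(V^{-a})\,da\Big].$$

Here the indicator is zero if $V^{-a}$ is not a zigzag walk. The ends $p_1,p_2$ do not move, so the two gaps are translates of $a_1$ and $a_2$. The integral is thus at most $K\lambda\delta^{-2}$. By Claims 1 and 2, it vanishes unless $V$ is rare and $k_1,k_2,p_1,p_2\in\mathcal S(V)$.

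The first case of Eq. (B4) is treated in the same way, with one displaced vertex. Summing over the choices of vertices and using Eq. (B3), we obtain

$$\mathbb E\big[(1+\operatorname{osc}_{B_n}V)^\alpha;F_n\big]\le K\delta^{-2}\lambda^{19}\,n^{\alpha/2-9/20}\le K\delta^{-2}n^{\alpha/2-2/5}.$$

This proves Lemma 3. ∎

## References

[1] D. S. Fisher, Phys. Rev. Lett. **69**, 534 (1992); Phys. Rev. B **51**, 6411 (1995).

[2] F. Iglói and C. Monthus, Phys. Rep. **412**, 277 (2005).

[3] F. Iglói and H. Rieger, Phys. Rev. B **57**, 11404 (1998).

[4] P. Le Doussal, C. Monthus, and D. S. Fisher, Phys. Rev. E **59**, 4795 (1999).

[5] J. Neveu and J. Pitman, in *Séminaire de Probabilités XXIII*, Lecture Notes in Mathematics Vol. 1372 (Springer, 1989), p. 239.

[6] D. Cheliotis, Ann. Probab. **33**, 1760 (2005), arXiv:math/0310306.

[7] A. Bovier and A. Faggionato, Ann. Probab. **36**, 198 (2008), arXiv:math/0509385.

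[8] O. Collin, G. Giacomin, and Y. Hu, arXiv:2305.12413 and arXiv:2401.03927.

[9] J. C. Getelina and J. A. Hoyos, Eur. Phys. J. B **93**, 2 (2020), arXiv:1910.00631.

[10] *Fewer qubits for quantum computation: Partial strong-disorder renormalization before variational quantum eigensolvers on random quantum chains*, arXiv:2612.18650.

[11] G. Carlsson and F. Mémoli, J. Mach. Learn. Res. **11**, 1425 (2010).

[12] K. Hémery, F. Pollmann, and A. Smith, Phys. Rev. B **105**, 064202 (2022).

[13] F. Belchí and N. Statuto, *Zeroth persistent homology of ground-state correlations at clean and disordered quantum transitions*, arXiv:2611.14797.

[14] I. Peschel, Phys. Rev. B **30**, 6783 (1984).

[15] M. Levin, Commun. Math. Phys. **378**, 1081 (2020), arXiv:1903.09028.

[16] J. Yi and C. Wang, *Order-disorder trade-off in dirty quantum systems*, arXiv:2605.28949.

[17] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968).

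[18] K. A. Heller and Z. Ghahramani, in *Proceedings of the 22nd International Conference on Machine Learning* (2005), p. 297.

[19] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[20] F. Wegner, Z. Phys. B **44**, 9 (1981); N. Minami, Commun. Math. Phys. **177**, 709 (1996).
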